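\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}{Question}
\newtheorem{answer}{Answer}
\numberwithin{equation}{section}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\mathbf s}
\newcommand{\pr}{\mathsf p}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title{Thresholds for stretch laminations in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the stretch lamination of a cohomology class on any closed hyperbolic 3-manifold is a link of short geodesics once the stable norm exceeds $5\cdot10^4$ times the Thurston norm. In Dehn surgery families we find the sharp threshold for the lamination to consist of filling cores. It is set by the cuspidal part of the class. We also construct an integral class whose stretch lamination has a leaf that is not closed, answering a question of Han. Our estimates prove the bound on the harmonic norm suggested by Brock and Dunfield, with no assumption on volume.
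\end{abstract}

\section{Introduction}

Let $M$ be a closed hyperbolic 3-manifold. A nonzero class $\rho\in H^1(M;\Z)$ is a homotopy class of maps $M\to\R/\Z$. The least Lipschitz constant of such a map is the stable norm
\[
\norm\rho_0=\sup_\gamma\frac{\rho(\gamma)}{\len(\gamma)},
\]
where $\gamma$ ranges over loops. The points where every optimal map attains this constant form a geodesic lamination $\Lambda_0(\rho)$. Its largest chain recurrent sublamination $\Lambda(\rho)$ is the \emph{stretch lamination} of $\rho$. These definitions extend to real classes.

The subject goes back to Thurston \cite{ThStretch}, and its foundations are in \cite{FS,GK,DU}. Farre, Landesberg and Minsky \cite{FLM1,FLM2} showed that these laminations control horospherical orbit closures in infinite cyclic covers, with finer results when all leaves are closed.

The first laminations identified in dimension three are due to Rudd \cite{Rudd}, who considers long Dehn fillings of a fixed cusped manifold $W$. He proves that $\Lambda(\rho)$ is a union of filling cores if $\norm\rho_0$ is more than three times the stable norm of the thick part \cite[Theorem 1.1]{Rudd}. He deduces the same conclusion for $0$-surgery classes with Thurston norm $o(\ell^2)$, where $\ell$ is the total normalized length of the slope \cite[Theorem 1.3]{Rudd}. The constants depend on $W$ and are not explicit. Han \cite{Han} studied these examples further and asked whether a stretch lamination in a closed hyperbolic 3-manifold can fail to be a union of closed geodesics.

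\begin{q}
When is $\Lambda(\rho)$ a geodesic link? In a Dehn filling, exactly when is it a union of cores?
\end{q}

\begin{answer}
It is a link whenever the stable norm exceeds a universal multiple of the Thurston norm, but it is not always a link. In a long filling it is a union of cores when the cores are stretched more than the cuspidal part of $\rho$ stretches $W$, and it avoids the cores when they are stretched less.
\end{answer}

\subsection{Results}

Our main theorem involves no surgery family and no volume bound. Write $|c|$ for the length of a closed geodesic $c$.

\begin{thm}\label{thm:universal}
Let $M$ be a closed hyperbolic 3-manifold and let $\rho\in H^1(M;\R)$ satisfy
\[
\norm\rho_0>5\cdot10^4\,\norm\rho_{Th}.
\]
Then $\Lambda(\rho)=\Lambda_0(\rho)$ is the union of the closed geodesics $c$ with $|\rho(c)|=\norm\rho_0|c|$. Each of these is the core of a Margulis tube and satisfies $|c|\le\big(13\norm\rho_{Th}/\norm\rho_0\big)^2$.
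\end{thm}

The hypothesis can be certified by a single loop. To apply it to fillings, let $W$ have cusp tori $T_1,\dots,T_n$ and let $\bs=(s_j)$ be a choice of slope on each. Let $\ell_j$ be the length of $s_j$ divided by $\sqrt{\area T_j}$, and define $\ell$ by $\ell^{-2}=\sum\ell_j^{-2}$. We regard $H^1(W(\bs))$ as the space of classes on $W$ that vanish on $\bs$. Let $c_j$ be the filling cores and put $m_j=|\rho(c_j)|$. The \emph{$0$-surgery classes} are the integral classes with every $m_j=1$.

\begin{cor}\label{cor:uniform}
Let $W$ be any cusped hyperbolic 3-manifold, let $\ell\ge7.823$, and let $\rho\in H^1(W(\bs);\Z)$ be nonzero. If the Thurston norm of $\rho$ in $W$ is at most $3\cdot10^{-6}(\ell^2-28.78)\sum_jm_j$, then $\Lambda(\rho)$ is a geodesic link.
\end{cor}

For fixed $W$ we obtain a necessary and sufficient condition. Define the thick stable norm $\norm\rho_\mu$ as above, using only loops in the $\mu$-thick part. The next theorem replaces Rudd's factor $3$ by $1$ and adds the converse.

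\begin{thm}\label{thm:exact}
Let $W$ be a cusped hyperbolic 3-manifold. For every sufficiently small $\mu$ there is an $\ell_0$ such that, if $\ell>\ell_0$ and $\rho\in H^1(W(\bs);\R)$ is nonzero, then
\[
\norm\rho_0=\max\Big\{\norm\rho_\mu,\ \max_j\frac{m_j}{|c_j|}\Big\}.
\]
The core $c_j$ is a leaf of $\Lambda(\rho)$ if and only if $m_j/|c_j|=\norm\rho_0$, and all other leaves lie in the $\mu$-thick part. The lamination is a union of cores if and only if $\norm\rho_0>\norm\rho_\mu$.
\end{thm}

This condition can be read off from $W$. Call a class on $W$ \emph{cuspidal} if it vanishes on every cusp. A cuspidal class $\eta$ has a finite stable norm $\norm\eta_W$ in the complete metric. Fix a linear projection $\pr$ from $H^1(W;\R)$ onto the cuspidal subspace.

\begin{thm}\label{thm:threshold}
There are $C,\ell_0,\mu>0$, depending only on $W$ and $\pr$, such that the following holds when $\ell>\ell_0$. Let $\rho\in H^1(W(\bs);\R)$ be nonzero and put $\kappa^*=\frac1{2\pi}\max_jm_j\ell_j^2$.
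\begin{enumerate}
\item If $\kappa^*\ge(1+C/\ell)\norm{\pr\rho}_W$, then $\Lambda(\rho)$ is the union of the cores maximizing $m_j/|c_j|$.
\item If $\kappa^*\le(1-C/\ell)\norm{\pr\rho}_W$, then $\Lambda(\rho)$ lies in the $\mu$-thick part and contains no core.
\end{enumerate}
In particular, if $b_1(W)=n$, then the conclusion of \textup{(1)} holds for every nonzero class.
\end{thm}

So for link complements in rational homology spheres no hypothesis on the Thurston norm is needed. Since $\norm{\pr\rho}_W$ is bounded by a multiple of the Thurston norm of $W$, part (1) contains \cite[Theorem 1.3]{Rudd}. In general the $o(\ell^2)$ in that theorem cannot be weakened to $O(\ell^2)$, even for fibrations.

\begin{thm}\label{thm:fibered}
Every cusped hyperbolic 3-manifold has a finite cover $W$ with two sequences $\rho_i,\rho_i'$ of fibered $0$-surgery classes with the following properties. The classes $\rho_i$ and $\rho_i'$ have the same boundary slope, whose total normalized length $\ell$ tends to infinity. Their Thurston norms in $W$ are comparable to $\ell$ and $\ell^2$ respectively. The lamination $\Lambda(\rho_i)$ is a union of cores, and $\Lambda(\rho_i')$ is disjoint from the cores.
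\end{thm}

One might still hope that $\Lambda(\rho)$ is always a link when $\rho$ is integral. This is false, so the hypothesis of Theorem \ref{thm:universal} cannot be removed.

\begin{thm}\label{thm:nonclosed}
There are a closed hyperbolic 3-manifold $M$ and a class $\rho\in H^1(M;\Z)$ such that $\Lambda(\rho)$ has a leaf that is not closed.
\end{thm}

The proof of Theorem \ref{thm:universal} also controls the harmonic norm.

\begin{thm}\label{thm:L2}
There is a universal $C$ such that, on every closed hyperbolic 3-manifold $M$,
\[
\norm\rho_{L^2}\le C\sqrt{\log(2+1/\sys M)}\;\norm\rho_{Th}\qquad\text{for all }\rho\in H^1(M;\R).
\]
\end{thm}

Brock and Dunfield proved this with a factor of order $(\sys M)^{-1/2}$. They gave examples with the growth in Theorem \ref{thm:L2} and suspected these to be extremal \cite[Theorems 1.2 and 1.4]{BD}. Han confirmed this for manifolds of bounded volume \cite[Theorem 1.1]{Han}.

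We do not determine the best constant in Theorem \ref{thm:universal}, nor the individual leaves in case (2) of Theorem \ref{thm:threshold}. We do not know whether the class in Theorem \ref{thm:nonclosed} can be fibered.

\subsection*{Notation}
Manifolds are connected and orientable, and cohomology is real unless stated otherwise. The letter $C$ denotes a constant that may change from line to line. It is universal in Section \ref{sec:norms}, and may depend on $W$, $\pr$ and $\mu$ in Section \ref{sec:families}.

\subsection*{Overview of paper}
Where \cite{Rudd} shortens curves, we modify Lipschitz functions. Section \ref{sec:tubes} collects facts about tubes and fillings, and Section \ref{sec:potentials} describes the modification. Section \ref{sec:norms} proves Theorems \ref{thm:universal} and \ref{thm:L2}. Section \ref{sec:collars} treats tubes with wide collars, and Section \ref{sec:families} applies this to surgery families. Section \ref{sec:example} proves Theorem \ref{thm:nonclosed}.

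\section{Tubes and Dehn fillings}\label{sec:tubes}

Let $M_{\ge\mu}$ be the set of points of injectivity radius at least $\mu/2$, and let $M_{<\mu}$ be its complement. The number $0.104$ is a Margulis number for every hyperbolic 3-manifold \cite{Meyerhoff}, and $0.292$ is one when $b_1>0$ \cite{CS}. We take $\mu$ strictly below the applicable value. For closed $M$, the closure of $M_{<\mu}$ is then a disjoint union of embedded tubes.

About a closed geodesic $c$ we use coordinates in which the metric is
\[
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2 .
\]
Let $\cT_r$ be the open tube of radius $r$. Its boundary is a flat torus of area $2\pi|c|\sinh r\cosh r=2\coth r\,\vol\cT_r$. In $\HH^3$, the distance $d$ between two points with the same coordinate $r$ satisfies
\begin{equation}\label{eq:dist}
\sinh^2(d/2)=\cosh^2r\,\sinh^2(\Delta z/2)+\sinh^2r\,\sin^2(\Delta\theta/2).
\end{equation}

\begin{lem}\label{lem:tube}
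Let $\cT_R$ be a component of $M_{<\mu}$, with core $c$.
\begin{enumerate}
\item[(a)] Two points of $\partial\cT_r$ joined in $\cT_R$ by a path of length at most $d$ are at distance at most $\pi\sinh(d/2)$ in the flat metric of $\partial\cT_r$.
\item[(b)] $|c|\cosh R\le2\sinh(\mu/2)$.
\item[(c)] Suppose $2\pi\sinh R\ge\mu$, which holds if $|c|\le\mu/2$. Then $|c|\cosh^2R\ge\sqrt3\mu^2/(4\pi)$, and the flat diameter of $\partial\cT_R$ is at most $4\area(\partial\cT_R)/(\pi\mu)$.
\item[(d)] If $\mu'<\mu$ and the $\mu'$-thin tube about $c$ has radius $r\ge1$, then $\sinh(\mu/2)\le2e^{R-r}\sinh(\mu'/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:dist}, taking $|\Delta\theta|\le\pi$ and using $|\sin(\Delta\theta/2)|\ge|\Delta\theta|/\pi$. For (b), apply \eqref{eq:dist} to a power of $c$ that moves points at radius $R$ by exactly $\mu$.

Displacement functions are $2$-Lipschitz, so $R\ge(\mu-|c|)/2$. This gives the first assertion of (c). Under the hypothesis of (c), the torus $\partial\cT_R$ has systole at least $\mu$, since its closed geodesics are either multiples of the meridian or essential in $M$. Its area is therefore at least $\sqrt3\mu^2/2$. Placing disjoint discs of radius $\mu/2$ along a minimizing geodesic bounds its diameter; compare \cite[Section 2]{Han}.

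For (d), some power of $c$ moves points at radius $r$ by $\mu'$, and it moves points at radius $R$ by at least $\mu$. By \eqref{eq:dist}, $\sinh(d/2)$ grows between these radii by a factor of at most $\sinh R/\sinh r\le2e^{R-r}$.
\end{proof}

\begin{thm}[Futer--Purcell--Schleimer {\cite[Corollary 6.13 and Theorem 1.2]{FPS}}]\label{thm:FPS}
If $\ell\ge7.823$, then $M=W(\bs)$ is hyperbolic and $\sum|c_j|<2\pi/(\ell^2-28.78)$. For each $0<\e\le\log3$ and all sufficiently large $\ell$, there are natural $J$-biLipschitz inclusions
\[
M_{\ge\e}\hookrightarrow W_{\ge\e/1.2},\qquad W_{\ge\e}\hookrightarrow M_{\ge\e/1.2},
\]
with $\log J=11.35\,\e^{-5/2}\sum|c_j|=O(\ell^{-2})$.
\end{thm}

We also need the lengths of the individual cores. Let $u=(u_j)$ be the holonomy parameters of $W(\bs)$ and write $s_j=(p_j,q_j)$. By \cite[Section 4]{NZ},
\[
|c_j|=\frac{2\pi\,|\mathrm{Im}\,\tau_j(u)|}{|p_j+q_j\tau_j(u)|^2},
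\]
where $\tau_j$ is an even holomorphic function, $\tau_j(0)$ is the cusp shape, and $|u|=O(1/\ell)$. Hence, with a constant depending on $W$,
\begin{equation}\label{eq:NZ}
|c_j|=2\pi\ell_j^{-2}\big(1+O(\ell^{-2})\big).
\end{equation}

\section{Potentials and stretch laminations}\label{sec:potentials}

Let $M=\HH^3/\Gamma$. A \emph{potential} for $\rho$ is a Lipschitz function $u:\HH^3\to\R$ with $u(\gamma x)=u(x)+\rho(\gamma)$. A potential on a subset of $M$ is such a function on its preimage. The local Lipschitz constant $L_u(x)$ is the limit of the essential supremum of $|du|$ on small balls about $x$. It is an upper semicontinuous function on $M$.

Potentials come from McShane's formula. If a group acts isometrically on a metric space and $|\rho(\gamma)|\le Nd(x_0,\gamma x_0)$ for all $\gamma$, then
\begin{equation}\label{eq:McShane}
u(x)=\inf_\gamma\big(\rho(\gamma)+Nd(x,\gamma x_0)\big)
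\end{equation}
is an $N$-Lipschitz potential. So the least Lipschitz constant of a potential on $M$ is $\norm\rho_0$. Likewise the thick part, with its path metric, has a $\norm\rho_\mu$-Lipschitz potential. A potential on $M$ is \emph{best} if it is $\norm\rho_0$-Lipschitz, and its \emph{stretch set} is then $\{L_u=\norm\rho_0\}$.

\begin{thm}[{\cite[Theorem 1.3]{GK}}; see also \cite{FS,DU}]\label{thm:GK}
Let $M$ be closed and $\rho\ne0$. The intersection $\Lambda_0(\rho)$ of the stretch sets of all best potentials is a nonempty geodesic lamination, and it is the stretch set of some best potential. Every best potential has slope $\norm\rho_0$ along its leaves.
\end{thm}

To place a real class in the setting of \cite{GK}, rescale it so that $\norm\rho_0>1$ and let it act by translations along a line.

Two geodesics along which a best potential has slope $\norm\rho_0$ cannot cross. So a complete geodesic along which every best potential has this slope is a leaf. In particular, a closed geodesic with $|\rho(c)|=\norm\rho_0|c|$ is a leaf of $\Lambda(\rho)$.

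Our basic operation is the following. Given potentials $u,b$ for the same class and an invariant Lipschitz function $h\ge0$, the \emph{truncation} of $u$ is
\begin{equation}\label{eq:trunc}
\max\{b-h,\ \min\{u,\ b+h\}\}.
\end{equation}
It is a potential, equal to $u$ where $|u-b|\le h$ and equal to $b$ where $h=0$. Almost everywhere, its differential is one of $du$, $d(b+h)$ and $d(b-h)$.

On a tube about $c$, put $\lambda=\lambda_c=\rho(c)/|c|$. Then $\lambda z$ is a potential with $|d(\lambda z)|=|\lambda|/\cosh r$, and $u-\lambda z$ is single valued for any potential $u$. Following a long line in the $z$-direction shows that
\begin{equation}\label{eq:lambda}
|\lambda|\le N\cosh r\quad\text{if $u$ is $N$-Lipschitz along }\partial\cT_r.
\end{equation}

\begin{lem}\label{lem:trunc}
Let $0<r_0<r_1$, and let $u$ be a potential with $|du|\le N$ on the embedded shell $r_0\le r\le r_1$. Suppose $u-\lambda z$ has oscillation at most $2\omega$ on $\partial\cT_{r_1}$. Then there is a potential on $\overline{\cT}_{r_1}$ that equals $u$ on $\partial\cT_{r_1}$, equals $\lambda z$ plus a constant on $\cT_{r_0}$, and whose differential on the shell has norm at most
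\[
\max\Big\{N,\ \sqrt{\lambda^2/\cosh^2r_0+\omega^2/(r_1-r_0)^2}\Big\}.
\]
\end{lem}

\begin{proof}
Let $a$ be the midpoint of the range of $u-\lambda z$ on $\partial\cT_{r_1}$. Truncate $u$ using $b=\lambda z+a$ and $h=\omega(r-r_0)/(r_1-r_0)$, and extend by $b$. The bound holds because $dz$ and $dr$ are orthogonal.
\end{proof}

\section{Stable, harmonic and Thurston norms}\label{sec:norms}

Let $M$ be closed and $\rho\ne0$. By \cite[Lemma 3.1 and Theorem 3.2]{BD}, the infimum of the $L^1$ norms of smooth forms representing $\rho$ is at most $2\pi\norm\rho_{Th}$. So we may fix a smooth potential $v$ with
\[
\int_M|dv|\le A:=6.3\,\norm\rho_{Th}.
\]
Set $\mu=0.29$, $\e=0.05$ and $\delta=0.045$, so that $2\e+\delta=\mu/2$. Call a component $\cT_R$ of $M_{<\mu}$ \emph{large} if $R>\e+\delta$. For a large tube with core $c$, put
\[
r_1=R-\e,\qquad r_0=r_1-\delta,\qquad A_c=\int_{\cT_R}|dv|.
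\]
Then $\sum A_c\le A$. Let $X$ be the complement of the tubes $\cT_{r_0}$. Every point of $X$ is within $\e+\delta$ of $M_{\ge\mu}$, so the open $\e$-ball about it is embedded.

Let $u(x)$ be the average of $v$ over the $\e$-ball about $x\in\HH^3$. This is a smooth potential. The Killing field of unit speed translation along a geodesic through $x$ has norm at most $\cosh\e$ on that ball. Differentiating along such translations gives
\begin{equation}\label{eq:avg}
|du|(x)\le K\int_{B(x,\e)}|dv|,\qquad K:=\frac{\cosh\e}{\vol B(x,\e)}<1913 .
\end{equation}
In particular $|du|\le KA$ on $X$, and $\int_M|du|\le A\cosh\e$ by Fubini's theorem.

The boundary of a large tube may have arbitrarily large diameter. The point of the next lemma is that (b) does not depend on this diameter. Part (a) is a form of the estimate behind Han's lower bound for the Thurston norm \cite[Lemma 1.2]{Han}.

\begin{lem}\label{lem:osc}
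For each large tube:
\begin{enumerate}
\item[(a)] $2\pi(\cosh R-1)|\rho(c)|\le A_c$;
\item[(b)] the oscillation of $u-\lambda z$ on $\partial\cT_{r_1}$ is at most $2\pi KA_c\sinh\e$;
\item[(c)] $\int_{\partial\cT_{r_1}}|du|^2\le CA_c^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The volume form is $\sinh r\cosh r\,dr\,d\theta\,dz$, and $|dv|\ge|\partial_zv|/\cosh r$. Integrating over $0\le z\le|c|$ gives
\[
A_c\ge\Big|\int\partial_zv\,\sinh r\,dr\,d\theta\,dz\Big|=2\pi(\cosh R-1)|\rho(c)|,
\]
which is (a). The right side equals $\int_{\cT_R}|\lambda\,dz|$, so
\[
\int_{\cT_R}|dv-\lambda\,dz|\le2A_c .
\]

By reflection in the plane $\{z=z(x)\}$, the average of $z$ over a ball about $x$ is $z(x)$. Thus $w=u-\lambda z$ is the ball average of $v-\lambda z$, and \eqref{eq:avg} holds for this pair of functions. Balls of radius $\e$ centered on $\partial\cT_{r_1}$ are embedded in $\cT_R$. For a minimizing geodesic $\sigma$ of the flat torus $\partial\cT_{r_1}$, Fubini's theorem therefore gives
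\[
\int_\sigma|dw|\le K\int_{\cT_R}|dv-\lambda\,dz|(y)\;\len\big(\sigma\cap B(y,\e)\big)\,dy .
\]
By Lemma \ref{lem:tube}(a), any two points of $\partial\cT_{r_1}\cap B(y,\e)$ are at flat distance at most $\pi\sinh\e$. Since $\sigma$ is minimizing, the length in the integrand is at most $\pi\sinh\e$. This proves (b).

Similarly $\partial\cT_{r_1}\cap B(y,\e)$ has bounded area, so $\int_{\partial\cT_{r_1}}|du|\le CA_c$. On this torus we also have $|du|\le KA_c$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
For each large tube, \eqref{eq:lambda} gives $|\lambda|\le KA\cosh r_0$. Apply Lemma \ref{lem:trunc} with $N=KA$ and $\omega=\pi KA\sinh\e$. We obtain a potential $u'$ on $M$ with $L_{u'}=|\lambda_c|/\cosh r$ on each $\cT_{r_0}$, and with
\[
L_{u'}\le KA\sqrt{1+(\pi\sinh\e/\delta)^2}<3.64\,KA<4.4\cdot10^4\,\norm\rho_{Th}\quad\text{on }X.
\]
The Lipschitz constant of $u'$ is at least $\norm\rho_0$, and each $|\lambda_c|$ is at most $\norm\rho_0$. The hypothesis therefore forces $\norm\rho_0=\max_c|\lambda_c|$. So $u'$ is best, and its stretch set is the union of the cores attaining this maximum. This set contains $\Lambda_0(\rho)$. Conversely, every closed geodesic with $|\rho(c)|=\norm\rho_0|c|$ is a leaf of $\Lambda(\rho)$. This identifies both laminations.

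For such a core, $\cosh R\ge\norm\rho_0/(KA)>4$. Lemma \ref{lem:tube}(c) gives $\sqrt{|c|}\cosh R\ge0.1076$. Lemma \ref{lem:osc}(a) now yields
\[
6.3\,\norm\rho_{Th}\ge2\pi\cdot\tfrac34\cosh R\cdot\norm\rho_0|c|\ge0.507\,\norm\rho_0\sqrt{|c|},
\]
and the length bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Capping off a norm minimizing surface shows that the Thurston norm of $\rho$ in $W(\bs)$ is at most its norm in $W$. By Theorem \ref{thm:FPS},
\[
\norm\rho_0\ge\frac{\sum m_j}{\sum|c_j|}>\frac{\ell^2-28.78}{2\pi}\sum m_j .
\]
Since $10^6/(6\pi)>5\cdot10^4$, Theorem \ref{thm:universal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
It suffices to find one potential of small energy. Outside the tubes $\cT_{r_1}$ we use $u$, whose energy there is at most $KA\cdot A\cosh\e$.

In a large tube, let $w(\theta,z)$ be the restriction of $u-\lambda z$ to $\partial\cT_{r_1}$, and let $a$ be one of its values. On $\cT_{r_1}$ use
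\[
\hat u=\lambda z+a+\chi(r)\big(w(\theta,z)-a\big),\qquad\chi(r)=\min\{1,r/\delta\}.
\]
This is Lipschitz, and it matches $u$ on $\partial\cT_{r_1}$ because $r_1>\delta$. Its radial derivative is supported in $\cT_\delta$, which has bounded volume, and is at most $CA_c$ by Lemma \ref{lem:osc}(b).

On $\partial\cT_{r_1}$ the parallel form $\lambda\,dz$ is $L^2$-orthogonal to $dw$. By Lemma \ref{lem:osc}(c), each has energy at most $CA_c^2$ there. A form $f_1d\theta+f_2dz$ with coefficients independent of $r$ has energy
\[
\int(f_1^2\coth r+f_2^2\tanh r)\,d\theta\,dz
\]
on $\partial\cT_r$. For $r\le r_1$ we have $\tanh r\le\tanh r_1$ and $\chi(r)^2\coth r\le\coth\delta\le C\coth r_1$. So the tangential energy of $\hat u$ on each $\partial\cT_r$ is at most $CA_c^2$.

The energy of $\hat u$ is thus at most $C(1+R)A_c^2$. Lemma \ref{lem:tube}(b) gives $R\le\log(1/|c|)$. Summing over the tubes and using $\sum A_c^2\le A^2$ finishes the proof.
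\end{proof}

\section{Stretch laminations near collared tubes}\label{sec:collars}

Say that a Margulis constant $\mu$ is \emph{collared} for a closed manifold $M$ if the components $\cT_{r_c}$ of $M_{<\mu}$ lie in concentric tubes $\cT_{R_c}$, with disjoint embedded closures, such that
\[
R_c\ge r_c+1+2\diam\partial\cT_{R_c}.
\]
Here the diameter is taken in the flat metric. This condition plays the role of the deep Margulis constants of \cite{Rudd}.

\begin{thm}\label{thm:collar}
Let $\mu$ be collared for $M$, let $\rho\ne0$, and let $\kappa$ be the maximum of $|\lambda_c|$ over the cores of $M_{<\mu}$. Then $\norm\rho_0=\max\{\norm\rho_\mu,\kappa\}$. A core is a leaf of $\Lambda(\rho)$ if and only if $|\lambda_c|=\norm\rho_0$. All other leaves lie in $M_{\ge\mu}$, and such leaves exist if and only if $\norm\rho_\mu\ge\kappa$.
\end{thm}

\begin{proof}
Put $N=\norm\rho_\mu$ and take an $N$-Lipschitz potential $u$ on $M_{\ge\mu}$. By \eqref{eq:lambda}, $|\lambda_c|\le N\cosh r_c$. Hence $u-\lambda_cz$ is $2N$-Lipschitz on $\partial\cT_{R_c}$.

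Apply Lemma \ref{lem:trunc} with $r_0=r_c+1$, $r_1=R_c$ and $\omega=N\diam\partial\cT_{R_c}$. Since $\cosh r_0\ge\cosh r_c\cosh1$, the square root in that lemma is at most
\[
N\sqrt{1/\cosh^21+1/4}\le N.
\]
We get a potential $u'$ on $M$ with $L_{u'}=|\lambda_c|/\cosh r$ on each $\cT_{r_c+1}$ and $L_{u'}\le N$ elsewhere. So $\norm\rho_0\le\max\{N,\kappa\}$. The reverse inequality is clear, and $u'$ is best.

The stretch set of $u'$ meets $\cT_{r_c+1}$ in the core if $|\lambda_c|=\norm\rho_0$, and not at all otherwise. This proves the statements about cores and about the location of the other leaves. If $N<\kappa$, the stretch set contains nothing else.

Suppose $N\ge\kappa$, so that $N=\norm\rho_0$. Take a best potential with stretch set $\Lambda_0(\rho)$. If this set missed the compact set $M_{\ge\mu}$, upper semicontinuity would give $\norm\rho_\mu<\norm\rho_0$. So $\Lambda_0(\rho)\cap M_{\ge\mu}$ is a nonempty compact union of leaves. It contains a minimal sublamination, which is recurrent and hence lies in $\Lambda(\rho)$.
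\end{proof}

\section{Thresholds in surgery families}\label{sec:families}

Fix a cusped manifold $W$ and write $M=W(\bs)$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\mu_1=\min\{0.1,\sys(W)/2\}$ and $\mu\le\mu_1$. For large $\ell$, Theorem \ref{thm:FPS} embeds $W_{\ge1.2\mu}$ in $M_{\ge\mu}$, and the complement of the image consists of the filling solid tori. A closed geodesic shorter than $\mu$ lies in one of them, so it is a core. Thus the components of $M_{<\mu}$ are the tubes about the $c_j$. The same holds for $\mu_1$.

Let $r_j$ and $R_j$ be the radii of the $\mu$-thin and $\mu_1$-thin tubes about $c_j$. Both tend to infinity with $\ell$, by Lemma \ref{lem:tube}(c). Since $\vol M<\vol W$ \cite{ThNotes}, the area of $\partial\cT_{R_j}$ is at most $3\vol W$ for large $\ell$. Its diameter is then at most $\Delta=4\vol(W)/\mu_1$.

By Lemma \ref{lem:tube}(d), $R_j-r_j\ge1+2\Delta$ provided $\mu$ is small in terms of $W$ and $\ell$ is large. So $\mu$ is collared for $M$, and Theorem \ref{thm:collar} applies.
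\end{proof}

Write $\norm\cdot^W_\e$ for the stable norm of $W_{\ge\e}$. It is a norm on $H^1(W)$.

\begin{lem}\label{lem:cusp}
For all sufficiently small $\e$ and all cuspidal $\eta$, we have $\norm\eta^W_\e=\norm\eta_W$.
\end{lem}

\begin{proof}
Fix disjoint horotori of diameter at most $\Delta$. Take $\e$ so small that $W_{<\e}$ consists of cusps lying more than $\Delta$ beyond them. Let $u$ be an $N$-Lipschitz potential on $W_{\ge\e}$, where $N=\norm\eta^W_\e$.

In each cusp $u$ is single valued, and on the horotorus it is within $N\Delta$ of a constant $b$. Truncate with $h=N\max\{0,\Delta-t\}$, where $t$ is the depth beyond the horotorus, and extend by $b$. This gives an $N$-Lipschitz potential on $W$, so $\norm\eta_W\le N$. The other inequality is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Fix $\mu$ so small that Theorem \ref{thm:exact} applies to $\mu$ and Lemma \ref{lem:cusp} applies to all $\e\le1.2\mu$. Put $\kappa=\max m_j/|c_j|$ and $P=\norm{\pr\rho}_W$.

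We first bound $\rho$ on the cusps. Fix loops in $\partial W_{\ge1.2\mu}$ that generate its homology. The image in $M$ of such a loop $a$ has length at most $C$, lies in $M_{\ge\mu}$, and is homotopic to a power $c_j^k$. A lift of its basepoint is at distance at least $r_j$ from the corresponding axis. So \eqref{eq:dist} gives $|k||c_j|\cosh r_j\le C$. By Lemma \ref{lem:tube}(c) and Theorem \ref{thm:FPS}, $\cosh r_j\ge\ell/C$. Therefore
\[
|\rho(a)|\le\kappa|k||c_j|\le C\kappa/\ell .
\]
Restriction to the cusps is injective on $\ker\pr$, and $\rho-\pr\rho$ has the same restriction as $\rho$. Hence $\norm{\rho-\pr\rho}^W_\e\le C\kappa/\ell$ for $\e=1.2\mu$ and for $\e=\mu/1.2$.

Theorem \ref{thm:FPS} gives
\[
J^{-1}\norm\rho^W_{1.2\mu}\le\norm\rho_\mu\le J\norm\rho^W_{\mu/1.2},\qquad J=1+O(\ell^{-2}).
\]
With Lemma \ref{lem:cusp} we conclude that
\begin{equation}\label{eq:main}
\big|\,\norm\rho_\mu-P\,\big|\le C\big(\kappa/\ell+P/\ell^2\big).
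\end{equation}

By \eqref{eq:NZ}, $\kappa=\kappa^*(1+O(\ell^{-2}))$. The numbers $\kappa$ and $P$ are not both zero, since $\rho\ne0$. Take the constant in the theorem to be large compared with the one in \eqref{eq:main}. For large $\ell$, the hypothesis of (1) then gives $\kappa>\norm\rho_\mu$, and the hypothesis of (2) gives $\kappa<\norm\rho_\mu$. Theorem \ref{thm:exact} yields both conclusions.

Finally, the image of $H^1(W)$ in $\bigoplus H^1(T_j)$ has dimension $n$. So $b_1(W)=n$ forces $\pr=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
We use three facts about a cusped hyperbolic 3-manifold; see also \cite{AFW}.
\begin{enumerate}
\item[(i)] Some finite cover contains a closed nonseparating surface, and so has a nonzero integral cuspidal class $\eta$ \cite{CLR}.
\item[(ii)] Each cusp subgroup is a retract of a subgroup of finite index \cite{Wise,CDW}. So in some regular finite cover, every cusp injects into rational homology.
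\item[(iii)] Every class pulls back, in some finite cover, to the closure of a fibered cone \cite{AgolFib,Wise}.
\end{enumerate}
These properties persist in further covers, so we may assume that all three hold, with (iii) applied to $\eta$.

By (ii), a generic homomorphism $\psi:\pi_1\to\Z^2$ is injective on every cusp subgroup. Choose $N$ so that $N\Z^2$ lies in the image of each. Let $W$ be the cover corresponding to $\psi^{-1}(N\Z^2)$. Then $\psi/N$ maps every cusp subgroup of $W$ isomorphically onto $\Z^2$.

Let $\mathcal F$ be an open fibered cone of $W$ whose closure contains $\eta$, and take an integral $\phi\in\mathcal F$. It is nonzero on each cusp. Composing $\psi/N$ with a suitable surjection $\Z^2\to\Z$ gives a class $\beta$ that is primitive on each cusp and satisfies $D_j=\det(\phi|_{T_j},\beta|_{T_j})\ne0$ for all $j$. For a fixed large integer $t$, and for large multiples $i$ of $\prod|D_j|$, put
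\[
\rho_i=i\phi+\beta,\qquad\rho_i'=\rho_i+ti^2\eta .
\]
Both classes lie in $\mathcal F$, and they have the same restriction to the cusps.

A prime dividing $\rho_i|_{T_j}$ divides $\det(\phi|_{T_j},\rho_i|_{T_j})=D_j$. It then divides $i$, and hence $\beta|_{T_j}$, which is impossible. So these are fibered $0$-surgery classes. Each $\ell_j$ is comparable to $i$. Thus $\kappa^*$ is comparable to $i^2$, with constants independent of $t$, while
\[
\norm{\pr\rho_i}_W=O(i),\qquad\norm{\pr\rho_i'}_W=ti^2\norm\eta_W+O(i).
\]
For large $t$ and $i$, parts (1) and (2) of Theorem \ref{thm:threshold} apply to $\rho_i$ and $\rho_i'$ respectively. The Thurston norms are comparable to $i$ and $i^2$.
\end{proof}

\section{A leaf that is not closed}\label{sec:example}

On a one-holed torus, spiraling leaves appear at the ends of the interval of classes that maximally stretch a given simple geodesic. We find a torus for which these ends are rational and place it in a closed 3-manifold. The manifold combines the hybrids of Gromov and Piatetski-Shapiro \cite{GPS} with the cutting and doubling construction of Agol \cite{AgolSys} and Belolipetsky--Thomson \cite{BT}.

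Use the hyperboloid model, with form $-y_0^2+y_1^2+y_2^2+y_3^2$, and the lattices
\[
\cL_1=\Z\times\sqrt6\,\Z\times\sqrt2\,\Z\times\sqrt5\,\Z,\qquad
\cL_2=\Z\times\sqrt6\,\Z\times\sqrt6\,\Z\times\sqrt5\,\Z .
\]
On these lattices the form is, respectively,
\[
(5x_3^2-x_0^2)+2(x_2^2+3x_1^2)\qquad\text{and}\qquad(5x_3^2-x_0^2)+6(x_1^2+x_2^2).
\]
In the first, each bracket has even $2$-adic valuation unless both of its variables vanish. In the second the same holds $3$-adically. So neither lattice has a nonzero null vector.

Consider the planes
\[
P_0=\{y_2=0\},\qquad V=(-1,0,\sqrt2,0)^\perp,\qquad Q=(3,\sqrt6,\sqrt6,0)^\perp .
\]
The normal of $V$ is in $\cL_1$ and that of $Q$ is in $\cL_2$. These two planes are ultraparallel to $P_0$ and lie on opposite sides of it. Their distance satisfies
\[
\cosh d(V,Q)=\xi:=2+\sqrt3 .
\]

Let $\Pi=\{y_3=0\}$. The line $V\cap\Pi$ is spanned by $e=(0,\sqrt6,0,0)$ and $f=(2,0,-\sqrt2,0)$, both in $\cL_1$. Translation along it by $\log\xi$ acts by $e\mapsto2e+3f$ and $f\mapsto e+2f$. This second appearance of $\xi$ is what will make our class integral.

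Let $P_\pm$ be the planes orthogonal to this line at signed distance $\pm k\log\xi$ from $f/\sqrt2$. They have normals in $\cL_1$ and are orthogonal to $V$. Fix an integer $k$ so large that $P_0$ is ultraparallel to both and lies between them.

\begin{lem}\label{lem:lattice}
Some cocompact lattice $\Gamma<\mathrm{Isom}(\HH^3)$ contains the reflections $r_V,r_Q,r_+,r_-$ in $V,Q,P_+,P_-$.
\end{lem}

\begin{proof}
Let $\Gamma_i$ be the group of isometries of $\HH^3$ that preserve $\cL_i$ and act trivially on $\cL_i/m\cL_i$, for a large $m$. It is torsion free, and it is cocompact because $\cL_i$ has no null vector.

Choose normals $n_a\in\cL_1$ to the four planes $P_0,V,P_\pm$. For $g\in\Gamma_1$ we have $\langle gn_a,n_b\rangle\equiv\langle n_a,n_b\rangle$ modulo $m$. So either these products are equal, or the planes $gn_a^\perp$ and $n_b^\perp$ are very far apart. If they are equal and $a=b$, then $gn_a-n_a$ is null, so $gn_a=n_a$.

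It follows that distinct translates of the four planes are disjoint or orthogonal, and that translates of $P_0$ meet no others. It also follows that, for large $m$, a fixed ball meeting all four planes meets no further translate. Cutting $\HH^3/\Gamma_1$ along the images of the planes therefore produces a compact piece $X_1$ with right-angled corners, whose universal cover has faces in all of $P_0,V,P_\pm$. The planes $P_0$ and $Q$ give a piece $X_2$ of $\HH^3/\Gamma_2$ in the same way.

The stabilizers of $P_0$ in $\Gamma_1$ and $\Gamma_2$ coincide, since both are the level $m$ congruence group of $\Z\times\sqrt6\,\Z\times\sqrt5\,\Z$. Glue $X_1$ to $X_2$ along the corresponding boundary surface, and make all remaining faces mirrors. The result is a compact hyperbolic orbifold, and we let $\Gamma$ be its group.
\end{proof}

Put $\alpha=r_+r_-$, $\beta=r_Qr_V$ and $H=\langle\alpha,\beta\rangle$. The planes $P_-,\alpha P_-,Q,\beta^{-1}Q$ are pairwise ultraparallel and bound a common region, so $H$ is a Schottky group. It preserves $\Pi$, and $\Pi/H$ is a one-holed torus on which $\alpha$ and $\beta$ cross orthogonally.

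Write $|g|$ for translation length. Then $|\alpha|=4k\log\xi$ and $\cosh(|\beta|/2)=\xi$. Taking traces gives $\cosh(|\beta\alpha^n|/2)=\xi\cosh(n|\alpha|/2)$, so
\begin{equation}\label{eq:defect}
|\beta\alpha^n|=n|\alpha|+2\log\xi+o(1)\qquad(n\to\infty).
\end{equation}
Define $\eta:H\to\Z$ by $\eta(\alpha)=2k$ and $\eta(\beta)=1$. Put $L=1/(2\log\xi)$, so that $\eta(\alpha)=L|\alpha|$.

\begin{lem}\label{lem:torus}
For all $g\in H$ we have $|\eta(g)|\le L|g|$.
\end{lem}

\begin{proof}
We use the norm of McShane and Rivin \cite{MR}. For a class in $H_1(\Pi/H;\Z)=\Z\alpha\oplus\Z\beta$, let $\nu$ be the least length of a multicurve representing it. Resolving crossings shows that the minimum is attained by copies of the simple closed geodesic in that direction. So $\nu$ extends to a norm on $\R^2$, and $\nu(n,1)=|\beta\alpha^n|$.

By \eqref{eq:defect}, the convex function $y\mapsto\nu(1,y)$ has right derivative $2\log\xi$ at $0$. Hence $L\nu-\eta$ is nonnegative on the half-plane $x>0$ and vanishes at $(1,0)$. A local minimum of a convex function is global, so $\eta\le L\nu$ everywhere.
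\end{proof}

\begin{lem}\label{lem:extend}
There are a finite index subgroup $\Gamma'<\Gamma$ containing $H$ and a homomorphism $\Gamma'\to\Z$ that extends $\eta$ and has an $L$-Lipschitz potential.
\end{lem}

\begin{proof}
Let $N=\HH^3/H$. The planes $P_-$ and $Q$ project to disjoint properly embedded discs in the handlebody $\overline N$ obtained by adding the conformal boundary. With suitable coorientations, $\eta$ is dual to these discs with weights $2k$ and $1$.

For an $H$-translate $P$ of either plane, let $n_P$ be its weight and $s_P$ the signed distance to it. Fix $D\ge2k/L$ and put
\[
\varphi_P=\max\{0,\min\{1,\tfrac12+s_P/(2D)\}\}.
\]
Modulo $\Z$, the sum $\sum n_P\varphi_P$ is locally finite and defines a map $N\to\R/\Z$ in the class $\eta$. Let $b$ be a potential lifting it. The circles $\partial P$ are disjoint and lie in the domain of discontinuity. So the $D$-neighborhoods of the planes overlap only over a compact set $C_0\subset N$. Outside $C_0$ we have $|db|\le L/2$.

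By Lemma \ref{lem:torus} and \eqref{eq:McShane}, $\eta$ has an $L$-Lipschitz potential $u_0$. Truncate it using $b$ and
\[
h=\max\{0,\ B-\tfrac L2\,d(\cdot,C_0)\},\qquad B>\max_{C_0}|u_0-b|.
\]
The result equals $u_0$ near $C_0$, and $|d(b\pm h)|\le L$ elsewhere. So we get an $L$-Lipschitz map $F:N\to\R/\Z$ in the class $\eta$ that equals $\sum n_P\varphi_P$ outside a compact set.

Next we close up the two discs. For $P=P_-$ and $P=Q$, choose a neighborhood $E_P$ of the circle $\partial P$ in $\overline{\HH^3}$. Take these so small that they embed disjointly in $\overline N$ and $F=n_P\varphi_P$ on $E_P$. As $P$ is a mirror of $\Gamma$, its stabilizer acts cocompactly on it. By residual finiteness, this stabilizer has a torsion free, side preserving subgroup $S_P$ of finite index whose Dirichlet domain, centered at a fixed point of $P$, has complement contained in $E_P$.

By the Klein combination theorem \cite{Maskit}, the group $H'=\langle H,S_{P_-},S_Q\rangle$ is a convex cocompact free product. Its quotient $N'$ is obtained from $N$ by deleting the complements of the two Dirichlet domains and gluing their faces. The gluing maps preserve $s_P$, so $F$ descends to an $L$-Lipschitz map $N'\to\R/\Z$. This map vanishes outside a compact set, because what remains of each plane is a compact polygon.

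Convex cocompact subgroups of $\Gamma$ are separable \cite{AgolVH}. By Scott's criterion \cite{Scott}, any given compact subset of $N'$ therefore embeds in $\HH^3/\Gamma'$ for some finite index subgroup $\Gamma'$ containing $H'$. Apply this to a compact set whose interior contains the support of the map and loops generating $H$. Extending the map by zero proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonclosed}]
Take a torsion free, orientation preserving normal subgroup of $\Gamma'$ of finite index $j$. Let $M$ be its quotient manifold and let $\rho\in H^1(M;\Z)$ be the restriction of the class in Lemma \ref{lem:extend}. That lemma gives $\norm\rho_0\le L$, and $\alpha^j$ shows that equality holds.

Let $\gamma_n\subset M$ be the closed geodesic of $(\beta\alpha^n)^j$. Then $\rho(\gamma_n)=j(2kn+1)$, and \eqref{eq:defect} gives
\[
L\len(\gamma_n)-\rho(\gamma_n)\to0 .
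\]
So along any segment of $\gamma_n$ of length $t\le\len(\gamma_n)$, every best potential increases by at least $Lt-o(1)$. Pass to a subsequence along which the $\gamma_n$ have a Hausdorff limit in the unit tangent bundle. Every best potential has slope $L$ along each geodesic in the limit, so the limit is a sublamination of $\Lambda_0(\rho)$. Being a limit of closed geodesics, it is chain recurrent and lies in $\Lambda(\rho)$.

Let $\alpha^-$ and $\alpha^+$ be the repelling and attracting fixed points of $\alpha$. The axes of $\beta\alpha^n$ converge to the line from $\alpha^-$ to $\beta\alpha^+$, so this line projects to a leaf of $\Lambda(\rho)$. It shares exactly one endpoint with the axis of $\alpha^j$. In a discrete group two axes cannot share exactly one endpoint, so this leaf is not closed.
\end{proof}

\end{document}
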